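\documentclass[a4paper,oneside,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\calC}{\mathcal{C}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\lr}[1][]{\stackrel{#1}\longleftrightarrow}

\title{Sharpness of the phase transition for Bernoulli percolation
  on $\mathbb Z^d$ by induction on the edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the phase transition of Bernoulli bond
percolation on $\bbZ^d$ is sharp, in the form stated by Duminil-Copin and
Tassion:
\begin{itemize}
\item below $p_c$, the radius of the cluster of the origin (and in fact
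  its volume) has an exponential tail;
\item above $p_c$, this cluster is infinite with probability at least
  $\tfrac{p-p_c}{p(1-p_c)}$.
\end{itemize}
Both statements are read off from one inequality for the generating
function of the cluster size, which we prove by removing one edge at a
time. The argument is inspired by work of Vanneuville, but it needs no
exploration process, stochastic comparison or correlation inequality. Nor
does it use pivotal edges or derivatives.
\end{abstract}

\section{Statement of the result}

\paragraph{Notation.}
Let $d\ge2$. Under $\bbP_p$, the nearest-neighbour edges of $\bbZ^d$ are
independently open with probability $p$ and closed with probability
$1-p$. The expectation is denoted by $\bbE_p$. Put
$\Lambda_n=\{-n,\ldots,n\}^d$ and
$\partial\Lambda_n=\Lambda_n\setminus\Lambda_{n-1}$. For $S\subset\bbZ^d$,
let $\Delta S$ be the set of edges $\{x,y\}$ with $x\in S$ and $y\notin S$.
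We write $0\lr[S]x$ if an open path with all its vertices in $S$ joins $0$
to $x$, and we omit $S$ when $S=\bbZ^d$.

\medbreak
Given a set $A$ of vertices and a set $F$ of edges, let $\calC_F(A)$
consist of $A$ and of all the vertices joined to $A$ by a path of open
edges of $F$. Note that \emph{the event $\{\calC_F(A)=K\}$ is determined by
the edges of $F$ that touch $K$}, meaning those with at least one endpoint
in $K$. The cluster of the origin in the whole lattice is denoted by
$\calC$.

\paragraph{Phase transition.}
The function $\theta(p):=\bbP_p[|\calC|=\infty]$ is non-decreasing, and the
critical parameter is $p_c:=\sup\{p:\theta(p)=0\}$. Following
\cite{DT16a,DT16b}, we also set, for finite $S\ni0$,
\[
  \varphi_p(S):=p\sum_{\{x,y\}\in\Delta S}\bbP_p[0\lr[S]x],
\]
and we let $\tilde p_c$ be the supremum of the $p\in[0,1]$ such that
$\varphi_p(S)<1$ for some finite $S\ni0$. Our aim is to reprove the main
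theorem of \cite{DT16b}.

\begin{theorem}\label{thm:main}
Let $d\ge2$. Then $\tilde p_c=p_c$, and the following hold.
\begin{enumerate}
\item\label{item:1} If $p<p_c$, there is $c=c(p)>0$ such that
  $\bbP_p[0\lr\partial\Lambda_n]\le e^{-cn}$ for all $n\ge1$.
\item\label{item:2} If $p>p_c$, then
  $\displaystyle\theta(p)\ge\frac{p-p_c}{p(1-p_c)}$.
\end{enumerate}
\end{theorem}

\noindent\textbf{Remarks.}
\begin{enumerate}
\item Sharpness is due to Menshikov \cite{Men86} and to Aizenman and Barsky
  \cite{AB87}, and the mean-field lower bound goes back to Chayes and
  Chayes \cite{CC87}. The proof of Duminil-Copin and Tassion
  \cite{DT16a,DT16b} applies Russo's formula, conditions on the set of
  vertices not connected to $\partial\Lambda_n$, and integrates the
  resulting differential inequality. The proofs in \cite{DRT19,Hut20}
  obtain their differential inequalities from the OSSS inequality.

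\item The closest earlier work is that of Vanneuville \cite{Van22,Van25}.
  In \cite{Van25}, he adds a ghost field of magnetization $m$ and shows that
  $\bbP_p$, conditioned on $\calC$ avoiding the ghost field, stochastically
  dominates $\bbP_{p(1-m)}$ on finite balls. Lemma~\ref{lem:main} below,
  in which $g=1-m$, follows from his result in the smaller range $q\le pg$.
  We owe to him the idea of comparing two parameters through the
  magnetization, and that of treating first the edges adjacent to the
  cluster. Inequality~\eqref{eq:ratio} is the counterpart of his bound on
  pivotal probabilities.

\item The new point is that the inequality of Lemma~\ref{lem:main}, once
  stated for arbitrary sets of vertices and edges, is its own induction
  hypothesis. One step of this induction replaces the exploration
  formalism, the two general domination lemmas and the pivotal estimate of
  \cite{Van25}. It also gives the full constant in Item~\ref{item:2},
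  whereas \cite{Van22,Van25} obtain $(p-p_c)/p$.

\item The quantity $\varphi_p(S)$ plays no role in our proof of
  Items~\ref{item:1} and~\ref{item:2}. It appears only in
  Section~\ref{sec:tilde}, where the inequality $\tilde p_c\le p_c$ is
  obtained by the argument of \cite{Ham57,DT16b}, applied once instead of
  being iterated.
\end{enumerate}

\section{Proof of the theorem}

The two items follow from the next lemma, in which $s^{\infty}=0$ and
$s^{-\infty}=\infty$.

\begin{lemma}\label{lem:main}
Let $p,s\in(0,1)$ and $g:=\bbE_p[s^{|\calC|}]$. Then
\[
  \bbE_q\big[s^{-|\calC|}\big]\le\frac1g
  \qquad\text{for every}\qquad
  0\le q\le q(p,s):=\frac{pg}{1-p+pg}.
\]
\end{lemma}

We derive the items first and prove the lemma in Section~\ref{sec:lemma}.
Note that $g>0$, since the origin is isolated with positive probability. As
$s\uparrow1$, we have $g\to1-\theta(p)$, and therefore
\begin{equation}\label{eq:limit}
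  q(p,s)\longrightarrow\frac{p(1-\theta(p))}{1-p\,\theta(p)}.
\end{equation}

\subsection{Proof of Item~\ref{item:1}}

Let $q<p_c$ and pick $p\in(q,p_c)$. Since $\theta(p)=0$, the limit in
\eqref{eq:limit} equals $p$, so that $q\le q(p,s)$ for some $s\in(0,1)$. By
the lemma and Markov's inequality,
\[
  \bbP_q[0\lr\partial\Lambda_n]\le\bbP_q[|\calC|\ge n]\le s^n/g .
\]
This is at most $s^{n/2}$ for all but finitely many $n$. For the remaining
$n\ge1$, the left-hand side is at most $1-(1-q)^{2d}<1$, so a small enough
$c>0$ works for every $n\ge1$.

\subsection{Proof of Item~\ref{item:2}}

The case $p=1$ is trivial, so let $p\in(p_c,1)$. For every $s\in(0,1)$, the
lemma shows that $\calC$ is almost surely finite at parameter $q(p,s)$.
Hence $q(p,s)\le p_c$, and \eqref{eq:limit} gives
\[
  p(1-\theta(p))\le p_c(1-p\,\theta(p)),
  \qquad\text{that is,}\qquad
  p-p_c\le p(1-p_c)\,\theta(p).
\]

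\subsection{Proof of Lemma~\ref{lem:main}}\label{sec:lemma}

For finite sets $A$ of vertices and $F$ of edges, put
$Z_F(A):=\bbE_p[s^{|\calC_F(A)|}]>0$. For every vertex $y$, we have
\begin{equation}\label{eq:ratio}
  g\,Z_F(A)\le Z_F(A\cup\{y\})\le Z_F(A).
\end{equation}
The upper bound is clear. The lower bound is a case of Harris' inequality,
but it is as quick to check it directly. Condition on $\calC_F(A)=K$. If
$y\in K$, adding $y$ to $A$ changes nothing. Otherwise, it adds to $K$ the
cluster of $y$ formed by the open edges of $F$ that do not touch $K$. This
cluster is independent of the conditioning, and it is contained in the
cluster of $y$ in $\bbZ^d$. In both cases, the conditional expectation of
$s^{|\calC_F(A\cup\{y\})|}$ is at least $g\,s^{|K|}$. Averaging over $K$
gives \eqref{eq:ratio}.

\medbreak
We now show, by induction on $|F|$, that for every finite $A$,
\begin{equation}\label{eq:induction}
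  \bbE_q\big[s^{-|\calC_F(A)|}\big]\le\frac1{Z_F(A)}.
\end{equation}
If $F\cap\Delta A=\emptyset$ (in particular if $F=\emptyset$), then
$\calC_F(A)=A$ and both sides equal $s^{-|A|}$. Otherwise, pick
$e=\{x,y\}\in F$ with $x\in A$ and $y\notin A$, and let
$F'=F\setminus\{e\}$. Then
\[
  \calC_F(A)=
  \begin{cases}
    \calC_{F'}(A)&\text{if $e$ is closed,}\\
    \calC_{F'}(A\cup\{y\})&\text{if $e$ is open.}
  \end{cases}
\]
Set $a=Z_{F'}(A)$ and $b=Z_{F'}(A\cup\{y\})$, so that $Z_F(A)=(1-p)a+pb$.
By \eqref{eq:ratio}, we have $b/a\ge g$, and therefore
\[
  r:=\frac{pb}{(1-p)a+pb}\ge\frac{pg}{1-p+pg}\ge q .
\]
Using the induction hypothesis, and then $r\ge q$ and $b\le a$, we find
\[
  \bbE_q\big[s^{-|\calC_F(A)|}\big]
  \le\frac{1-q}a+\frac qb
  \le\frac{1-r}a+\frac rb
  =\frac1{(1-p)a+pb}
  =\frac1{Z_F(A)}.
\]
This proves \eqref{eq:induction}. Finally, take $A=\{0\}$ and let $F$
increase to the set of all edges. Since $Z_F(\{0\})\ge g$, the lemma follows
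by monotone convergence.\qed

\subsection{Proof of the equality $\tilde p_c=p_c$}\label{sec:tilde}

If $p<p_c$, Item~\ref{item:1} gives
$\varphi_p(\Lambda_n)\le|\Delta\Lambda_n|\,e^{-cn}\to0$. Hence
$\tilde p_c\ge p_c$.

Conversely, let $S\ni0$ be finite and let $F$ be the set of edges with both
endpoints in $S$. Suppose that an infinite self-avoiding open path starts
at $0$. Let $x$ be its last vertex in $K=\calC_F(\{0\})$, and let $y$ be the
next one. Then $\{x,y\}$ is open, so it belongs to $\Delta S$, and $y$ is
connected to infinity by an open path avoiding $K$. For fixed $K$, $x$ and
$y$, the event $\{\calC_F(\{0\})=K\}$, the state of $\{x,y\}$ and the
existence of this last path depend on disjoint sets of edges. A union bound
thus gives
\[
  \theta(p)\le\sum_{\{x,y\}\in\Delta S}\ \sum_{K\ni x}
  \bbP_p[\calC_F(\{0\})=K]\cdot p\cdot\theta(p)
  =\varphi_p(S)\,\theta(p).
\]
So $\varphi_p(S)<1$ forces $\theta(p)=0$, and $\tilde p_c\le p_c$. The proof
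of Theorem~\ref{thm:main} is complete.\qed

\paragraph{A variant.}
Although this is not needed for the theorem, the same induction improves on
Item~\ref{item:2}. Fix $p\in(p_c,1)$ and $s\in(0,1)$, and suppose that
$q\in(0,1)$ satisfies $1-p+pg\le g^q$. By concavity, $1-p+pt\le t^q$ for all
$t\in[g,1]$, so \eqref{eq:ratio} gives $(1-p)a+pb\le a^{1-q}b^q$. The
induction now yields $Z_F(A)\le s^{\bbE_q|\calC_F(A)|}$. Hence
$\bbE_q|\calC|<\infty$, and $q\le p_c$. In other words, $g^q<1-p+pg$ for
every $q\in(p_c,1)$. Letting $q\downarrow p_c$ and then $s\uparrow1$, we
obtain
\[
  (1-\theta(p))^{p_c}\le1-p\,\theta(p).
\]
As $p\downarrow p_c$, this gives
$\theta(p)\ge(2-o(1))\frac{p-p_c}{p_c(1-p_c)}$, which is asymptotically
twice the bound of Item~\ref{item:2}.

\end{document}
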